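# Gravitational Memory: a uniform approximation for arbitrary polarisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gluing of Bessel functions, proposed to describe displacement memory in linearly polarised plane waves, is extended to rotating polarisation and supplied with error estimates. Critical amplitudes, trajectories and displacements are obtained for exponential, Gaussian and power-law tails. Displacement memory in both transverse directions is shown to occur for every odd profile, and for every positive envelope if the polarisation rotates suitably. The Pöschl-Teller and flyby profiles serve as examples.

**Contents.** I. Introduction. II. Memory effect in a polarised plane wave. III. Approximate profile. IV. Geodesics. V. Profiles with zeros. VI. Sturm-Liouville equation. VII. Limitations of the approximation. VIII. Conclusion.

## I. Introduction

A burst of gravitational radiation leaves a lasting trace on free particles, the *Memory Effect* [1]. In general they acquire a relative velocity [2]. The alternative of Zel'dovich and Polnarev [3], in which they come to rest at new positions, is the *Displacement Effect* (DM). For plane waves it occurs at special amplitudes, which have been found profile by profile [4–8].

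Often only one transverse direction has DM ("half DM"). "Full DM" was obtained for certain odd profiles [6–8] and, most recently, for a generalised Scarf family [9], whose authors ask whether WKB methods could reach further. All these examples are linearly polarised. Memory for rotating polarisation was studied in particular cases in [12, 13].

Zhao et al. [10, 11] proposed a shortcut: replace the profile by $k^2e^{-2|U|}$ and glue two Bessel functions $J_0(ke^{\pm U})$. Their comparison is graphical, and concerns low wave numbers in one transverse direction.

Here we turn that proposal into a controlled approximation for the coupled motion in the whole transverse plane. The main results are (III.10)–(III.12) and, for profiles with zeros, (V.3)–(V.5). Secs. II and VI contain results which do not require a large amplitude.

For linear polarisation the equations decouple. Uniform Bessel approximations [14] and tail-dependent quantisation rules [15] are then classical, and we claim no novelty for them. The new case is the coupled one, in which attractive and repulsive motions mix in the tails.

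## II. Memory effect in a polarised plane wave

With a complex transverse coordinate $X=X^-+iX^+$, the general vacuum plane wave is

$$|dX|^2+2\,dU\,dV-k^2\,\mathrm{Re}\big(\Psi(U)\bar X^2\big)\,dU^2 .\tag{II.1}$$

We call $k>0$ the amplitude and the complex function $\Psi$ the profile. Real $\Psi$ gives the metric of [11] with $\mathcal A=k^2\Psi$. Transverse geodesics obey

$$X''+k^2\,\Psi\,\bar X=0 .\tag{II.2}$$

This equation is linear over the real numbers only. Throughout, $\Psi$ is nonzero, bounded and piecewise continuous, with

$$\int(1+|U|)\,|\Psi|\,dU<\infty .\tag{II.3}$$

The usual Volterra iteration shows that every solution has limiting velocities $X'(\pm\infty)$. When one of them vanishes, $X$ converges at that end, $X'=o(1/|U|)$ there, and the limiting position determines the solution.

Particles initially at rest thus follow $X(U)=P(U)X(-\infty)$, where $P$ is a real $2\times2$ matrix, analytic in $\lambda=k^2$. The amplitude is *critical* if $\det P'(+\infty)=0$. Full DM means $P'(+\infty)=0$, and then $\mathcal R=P(+\infty)$ is the displacement matrix.

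With the two masses $\mathfrak m$ and $M$ of [11], one has $V=V_0-\frac12\mathrm{Re}(\bar XX')+\mathfrak m^2U/2M^2$. The longitudinal discussion of [11] therefore applies unchanged to our DM trajectories.

### A. Critical amplitudes

*Every profile has infinitely many critical amplitudes, and they accumulate only at infinity.* For real profiles this is Sturm-Liouville theory with an indefinite weight [17].

Consider the real Hilbert space of complex functions with finite norm $(\|X'\|_2^2+|X(0)|^2)^{1/2}$, and put

$$b(X,Y)=\mathrm{Re}\int\Psi\bar X\bar Y\,dU .\tag{II.4}$$

Bounded sets are equicontinuous and obey $|X|^2\le C(1+|U|)$, so $b$ is compact by (II.3).

Restrict to the subspace $\mathcal H_0$ defined by $\int\Psi\bar X=0$. If $\int\Psi\neq0$, it contains no nonzero constant. If $\int\Psi=0$, it contains all constants and is $b$-orthogonal to them, and we factor them out. In both cases $\|X'\|_2$ is an equivalent norm, for which $b$ is a compact self-adjoint operator.

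The form $b$ is positive on real bump functions, multiplied by a suitable constant phase, supported near a point of continuity where $\Psi\ne0$. Hence there are infinitely many positive eigenvalues $1/\lambda$, tending to zero.

For an eigenvector $X$, the functional $Y\mapsto\mathrm{Re}\int\bar X'Y'-\lambda b(X,Y)$ vanishes on $\mathcal H_0$. It therefore equals $b(c,Y)$ for some constant $c$. Then $X+c/\lambda$ solves (II.2) with square-integrable velocity, which is DM. Conversely, integration by parts shows that each DM trajectory is an eigenvector. In particular, DM trajectories with different amplitudes are $b$-orthogonal.

### B. Odd profiles

*If $\Psi(-U)=-\Psi(U)$, every critical amplitude gives full DM, whatever the polarisation. The matrix $\mathcal R$ is symmetric with determinant one, and its sign alternates from one critical amplitude to the next.* For linear polarisation, full DM and the unit determinant were noticed in [6].

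Write (II.2) as $P''+\lambda KP=0$, with $K$ symmetric and traceless. Conjugation by a quarter turn reverses $K$, and maps any matrix to its cofactor matrix. So $\tilde P(U)=\mathrm{cof}\,P(-U)$ is the solution at rest in the future. Evaluating the constant $\tilde P^TP'-\tilde P'^TP$ at $+\infty$ and at $0$ gives

$$P'(+\infty)=f\,\mathbb 1,\qquad f=(\det P)'(0).\tag{II.5}$$

A critical amplitude thus has full DM, and $P=\tilde P\mathcal R$. At $U=-\infty$ this gives $(\det\mathcal R)^2=1$, and at $U=0$ it gives

$$P(0)^TP(0)=\det P(0)\;\mathcal R .\tag{II.6}$$

Finally, with a dot for $\partial_\lambda$, we integrate $(P^T\dot P'-P'^T\dot P)'=-P^TKP$ and find

$$\dot f\,\mathcal R^T=-\lambda^{-1}\int P'^TP'\,dU .\tag{II.7}$$

The right side is negative definite. Therefore $\mathcal R$ is symmetric and definite, and the zeros of $f$ are simple. The sign of $\dot f$ alternates between consecutive zeros, and so does that of $\mathcal R$.

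## III. Approximate profile

### A. Lobes and indices

In Secs. III–V, $\Psi$ vanishes outside an interval, which may be the whole line. Inside, it is continuous and has finitely many zeros, near which it is $C^3$ with $\Psi'\neq0$. The zeros cut the interval into *lobes*. In each lobe we choose a *junction*, on either side of which $\Psi$ is $C^2$. A kink is allowed at the junction.

On a lobe we write

$$\Psi=w^2e^{2i\phi},\quad w>0,\qquad ds=w\,|dU|,\qquad t=ks,\qquad L=\int_{\rm lobe}w\,dU ,\tag{III.1}$$

and assume $L<\infty$. The angle $\phi$ gives the attractive direction. On each side of the junction, $s$ is measured from the corresponding end of the lobe.

We assume that each end has an *index* $\mu=\nu+\frac12+i\omega$, with $\nu\ge-\frac12$ and $\omega$ real. By this we mean that, up to the junction,

$$h\equiv\partial_s\big(\tfrac12\ln w+i\phi\big)=\frac{\mu+r(s)}{s},\qquad |r|+s|r_s|\le\rho(s),\tag{III.2}$$

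where $\rho$ is bounded, nondecreasing and tends to zero with $s$. We use one $\rho$ for all ends, and define

$$\delta=\frac\pi2\,\mathrm{Re}\,\mu ,\qquad \epsilon(k)=\frac1k+\int_1^\infty\rho(t/k)\,\frac{dt}{t^2}.\tag{III.3}$$

Then $\epsilon\to0$ as $k\to\infty$, and $\rho(t/k)\le t\epsilon$ for $t\ge1$. The constants in our $O$-terms are independent of $k$ and $U$.

| End | $\nu$ | $\omega$ | order of $\epsilon$ |
|---|---|---|---|
| Pöschl-Teller or Scarf tail | $0$ | $0$ | $1/k$ |
| $e^{2(\gamma+i\Omega)U}$, $U\to-\infty$ | $0$ | $\Omega/\gamma$ | $1/k$ |
| $U^ne^{-U^2}$ | $0$ | $0$ | $1/\ln k$ |
| $U^ne^{-U^2+2i\Omega U}$ | $0$ | $0$ | $1/\sqrt{\ln k}$ |
| $\lvert U\rvert^{-p}$, $p>2$ | $1/(p-2)$ | $0$ | $1/k$ |
| edge of a square profile | $-1/2$ | $0$ | $1/k$ |
| simple zero | $-1/3$ | $0$ | $k^{-2/3}$ |

When zeros are present we take $\rho(s)\geq s^{2/3}$ for small $s$, so that $k^{-2/3}=O(\epsilon)$.

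### B. A rotating toy model

In the variable $t$, eqn (II.2) reads

$$(wX_t)_t+w\,e^{2i\phi}\bar X=0.\tag{III.4}$$

Our toy model is obtained by dropping $r$ and choosing the axes so that $\phi=0$ at $t=4$:

$$X_{tt}+\frac{2\nu+1}{t}X_t+(t/4)^{2i\omega}\bar X=0 .\tag{III.5}$$

For $\nu=0$ it describes an exponential, circularly polarised tail, as in a ringdown. With $\beta=(1+i\omega)/2$, let

$$\begin{aligned}
F_1&=\sum_{n\ge0}\frac{(t/4)^{4n}}{n!\,\Gamma(n+1+\frac\nu2)\,\Gamma(n+\bar\beta)\,\Gamma(n+\bar\beta+\frac\nu2)},\\
F_2&=\sum_{n\ge0}\frac{(t/4)^{4n+4\beta}}{n!\,\Gamma(n+1+\frac\nu2)\,\Gamma(n+1+\beta)\,\Gamma(n+1+\beta+\frac\nu2)} .
\end{aligned}$$

The differential part of (III.5) sends $(t/4)^{4p}$ to $p(p+\frac\nu2)(t/4)^{4p-2}$. It therefore sends $F_1$ to $(t/4)^{2i\omega}\bar F_2$, and $F_2$ to $(t/4)^{2i\omega}\bar F_1$. The solutions initially at rest are thus the real combinations of $\mathsf J_\mu$ and $i\,\mathsf I_\mu$, where

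$$\mathsf J_\mu=\frac{\pi(F_1-F_2)}{\cosh(\pi\omega/2)},\qquad \mathsf I_\mu=\frac{\pi(F_1+F_2)}{\cosh(\pi\omega/2)},\tag{III.6}$$

$$\mathsf J_\mu(0)=\mathsf I_\mu(0)=\frac{\Gamma(\beta)}{\Gamma(1+\frac\nu2)\,\Gamma(\bar\beta+\frac\nu2)} .\tag{III.7}$$

For $\omega=0$ these are $(t/4)^{-\nu}J_\nu(t)$ and $(t/4)^{-\nu}I_\nu(t)$.

We need two standard expansions [18]. The first holds for $t\to+\infty$. The second, for Meijer's function, holds for large $|t|$ with $|\arg t|\le\pi/2$. Both have relative error $O(1/|t|)$:

$$\sum_n\frac{(t/4)^{4n}}{n!\prod_{j=1}^3\Gamma(n+a_j)}\simeq\frac{(t/4)^{\frac32-\sum a_j}\,e^{t}}{2(2\pi)^{3/2}},$$

$$\mathsf K(t)\equiv G^{4,0}_{0,4}\big((t/4)^4\,\big|\,b_1,\dots,b_4\big)\simeq\frac{(2\pi)^{3/2}}2\,(t/4)^{\sum b_j-\frac32}\,e^{-t}.$$

The first gives $\mathsf I_\mu$ directly. In $\mathsf J_\mu$ the exponentials cancel, so we use the second, with $(b_j)=(0,\beta,-\frac\nu2,\beta-\frac\nu2)$. Summing residues shows that

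$$\mathsf J_\mu=\frac1{2\pi i}\int\frac{\Gamma(b_1-p)\Gamma(b_2-p)}{\Gamma(1-b_3+p)\Gamma(1-b_4+p)}\,(t/4)^{4p}\,dp ,$$

along a clockwise loop from $+\infty$ around all points $b_j+n$. Applying the reflection formula to the denominator gives

$$4\pi^2\,\mathsf J_\mu=2\cos(\pi\beta)\,\mathsf K(t)-e^{i\pi(\beta-\nu)}\mathsf K(-it)-e^{-i\pi(\beta-\nu)}\mathsf K(it).$$

Since $\sum b_j-\frac32=-\bar\mu$, we obtain

$$\sqrt{2\pi}\,(t/4)^{\bar\mu}\,\mathsf J_\mu=\cos(t-\delta)+O(1/t),\tag{III.8}$$

$$\sqrt{2\pi}\,(t/4)^{\bar\mu}\,\mathsf I_\mu=g\,e^t\big(1+O(1/t)\big),\qquad g=\frac1{2\cosh(\pi\omega/2)} .\tag{III.9}$$

Note that *the phase shift $\delta$ does not depend on the rotation rate $\omega$*.

### C. The glued trajectory

Let $\Psi$ have a single lobe, and label its past and future ends by $-$ and $+$. Let $w_\pm,\phi_\pm$ be the values of $w,\phi$ where $t_\pm=4$. Define

$$\mathcal E_\pm=w^{-1/2}e^{i\phi}\,(t_\pm/4)^{\bar\mu_\pm}\quad(t_\pm\ge4),\qquad \mathcal E_\pm=w_\pm^{-1/2}e^{i\phi_\pm}\quad(t_\pm\le4).$$

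Our main result, proved in Sec. IV, is the following. *For each large integer $m$ there is exactly one critical amplitude with*

$$\boxed{\;k_m\int\sqrt{|\Psi|}\,dU=\pi\Big(m+\frac{1+\nu_-+\nu_+}2\Big)+O(\epsilon),\;}\tag{III.10}$$

*and there are no other large ones. It gives half DM. Up to a real factor, the DM trajectory is, uniformly in $U$,*

$$\boxed{\;X=\begin{cases}\mathcal E_-\big[\mathsf J_{\mu_-}(t_-)+O(\epsilon)(1+t_-)^{-\mathrm{Re}\,\mu_-}\big]&\text{before the junction,}\\[3pt](-1)^m\,\mathcal E_+\big[\mathsf J_{\mu_+}(t_+)+O(\epsilon)(1+t_+)^{-\mathrm{Re}\,\mu_+}\big]&\text{after it.}\end{cases}\;}\tag{III.11}$$

*In particular, the displacement is*

$$\frac{X(+\infty)}{X(-\infty)}=(-1)^m\sqrt{\frac{w_-}{w_+}}\;e^{i(\phi_+-\phi_-)}\,\frac{\mathsf J_{\mu_+}(0)}{\mathsf J_{\mu_-}(0)}\,\big(1+O(\epsilon)\big).\tag{III.12}$$

For $\Psi=e^{-2|U|}$ the factors $\mathcal E_\pm$ are constant, and we recover the trajectories of [10, 11]. That profile, the Gaussian and Pöschl-Teller all have $\mu_\pm=\frac12$, which explains the resemblance observed there.

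The choice of variable matters, however. For $\Psi=\cosh^{-2}U$ we have $s_-=2\arctan e^U$, $w=\sin s$ and $L=\pi$. Eqn (III.10) gives $m+\frac12$ for the exact $\sqrt{m(m+1)}$, so its error order is attained. Eqn (III.11) becomes Hilb's formula for Legendre polynomials [19], with error $O(1/m)$ when $X(-\infty)=1$.

The error of the approximation in [11] does not tend to zero. Its amplitude is asymptotic to $\frac\pi2(m+\frac12)$, so at fixed $t$ its trajectory tends to $J_0(\pi t/4)$, whereas the true one tends to $J_0(t)$. At the first node the difference is about $0.29$.

For the circularly polarised wave $\Psi=e^{2i\Omega U}\cosh^{-2}U$, the indices are $\mu_\mp=\frac12\pm i\Omega$. The critical amplitudes are still $m+\frac12+O(1/m)$, but the particle is now *rotated*:

$$\frac{X(+\infty)}{X(-\infty)}=(-1)^m\exp i\Big[2\Omega\ln\frac{2m+1}4-4\arg\Gamma\Big(\frac{1+i\Omega}2\Big)\Big]+O(1/m).\tag{III.13}$$

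## IV. Geodesics

We now derive (III.10)–(III.12). Subsections A and B do not require a single lobe.

### A. Inside a lobe

Put $\xi=w^{1/2}e^{-i\phi}X$ and $\eta=w^{1/2}e^{-i\phi}X_t$. Then (III.4) becomes

$$\xi_t=\eta+k^{-1}\bar h\,\xi,\qquad \eta_t=-\bar\xi-k^{-1}h\,\eta .\tag{IV.1}$$

Eliminating $\xi$ leaves

$$\eta_{tt}+\bar\eta=q\,\eta,\qquad q=Q/k^2,\qquad Q=h^2-h_s .\tag{IV.2}$$

The toy model has $q_0=\mu(\mu+1)/t^2$. Let the junction be at $s=\ell$, and set $q=0$ for $t>k\ell$. By (III.2), for any fixed $T\geq4$,

$$|q|\le C/t^2,\qquad\int_T^\infty|q-q_0|\,dt=O(\epsilon).\tag{IV.3}$$

We apply Levinson's method [16]. Write (IV.2) as $Y_t=(N+\hat q)Y$ for $Y=(\eta,\eta_t)\in\mathbb R^4$, where $\|\hat q\|=|q|$. The constant matrix $N$ has eigenvalues $\kappa=\pm i,\pm1$, with eigenvectors $v_\kappa$ and spectral projectors $\Pi_\kappa$. Then $Y=e^{\kappa t}y$ is a solution if

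$$y(t)=v_\kappa+\sum_{\kappa'}\int_{t_{\kappa'}}^te^{(\kappa'-\kappa)(t-\tau)}\,\Pi_{\kappa'}\,\hat q(\tau)\,y(\tau)\,d\tau .$$

We choose $t_{\kappa'}=T$ if $\mathrm{Re}\,\kappa'<\mathrm{Re}\,\kappa$, and $t_{\kappa'}=\infty$ otherwise. All the exponentials then have modulus at most one.

For a sufficiently large $T$, independent of $k$, this equation is a contraction in the supremum norm on $[T,\infty)$. By (IV.3), $y=v_\kappa+O(1/t)$, and $y$ differs from its toy counterpart by $O(\epsilon)$ uniformly.

We recover $\xi$ from (IV.1), where $|h/k-\mu/t|\le\epsilon$. Taking real combinations gives solutions whose components $(\xi,\eta)$ on $T\le t\le k\ell$ are

$$\begin{aligned}
C_\theta&=\big(\cos(t-\theta),-\sin(t-\theta)\big)+O(1/t),\\
G&=ie^{t}\big[(1,1)+O(1/t)\big],\\
D&=ie^{-t}\big[(1,-1)+O(1/t)\big].
\end{aligned}\tag{IV.4}$$

Here $C_\theta=\cos\theta\,C_0+\sin\theta\,C_{\pi/2}$. The four solutions $C_0,C_{\pi/2},G,D$ form a basis. The solutions in (IV.4) differ from their toy counterparts by $O(\epsilon)$, $O(\epsilon e^t)$ and $O(\epsilon e^{-t})$, respectively.

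### B. In the tails

At the past end, write $X=\sqrt{2\pi}\,w_-^{-1/2}e^{i\phi_-}z$. For a particle initially at rest, (III.4) integrates to

$$z(t)=z(0)-\int_0^td\tau\int_0^\tau\frac{w(\tau')}{w(\tau)}\,e^{2i(\phi(\tau')-\phi_-)}\,\bar z(\tau')\,d\tau' .$$

On $0<t\le T$ we have $r=O(\epsilon)$. By (III.2), for large $k$ the kernel differs from the toy kernel $(\tau'/\tau)^{2\nu+1}(\tau'/4)^{2i\omega}$ by at most $C\epsilon\,(\tau/\tau')^{1/2}(1+|\ln\tau'|)$. This bound is integrable. Gronwall's inequality then shows that $z$ and $z_t$ are within $O(\epsilon)$ of the toy solution with the same initial value.

Let $X_1$ and $X_2$ have $z(0)=\mathsf J_\mu(0)$ and $z(0)=i\mathsf J_\mu(0)$. Matching at $t=T$ shows that their coefficients in the basis (IV.4) are within $O(\epsilon)$ of the toy coefficients. From (III.8)–(III.9),

$$\begin{aligned}
X_1&=C_\delta+dD+O(\epsilon)\{C_0,C_{\pi/2},G,D\},\\
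X_2&=(g+O(\epsilon))\,G+O(1)\{C_0,C_{\pi/2},D\}.
\end{aligned}\tag{IV.5}$$

Here $d$ is a constant of the toy model, and braces denote linear combinations with coefficients of the indicated size.

The small $G$-term in $X_1$ would grow exponentially. We remove it exactly by adding an $O(\epsilon)$ multiple of $X_2$. The resulting solution $\hat X_1$ is still initially at rest, and $\hat X_1/\sqrt{2\pi}$ has the form of the first line of (III.11).

### C. At the junction

A tilde denotes the same objects built from the future end of the lobe. Thus $\tilde\ell=L-\ell$, $\tilde t=kL-t$ and $(\tilde\xi,\tilde\eta)=(\xi,-\eta)$. At the junction, (IV.4) gives, up to $O(1/k)$,

$$C_\theta=\tilde C_{kL-\theta},\qquad e^{-k\ell}G=e^{k\tilde\ell}\tilde D,\qquad e^{k\ell}D=e^{-k\tilde\ell}\tilde G .\tag{IV.6}$$

For a single lobe, DM is a nontrivial relation with real coefficients,

$$c_1\hat X_1+c_2\,e^{-k\ell}X_2=\tilde c_1\hat{\tilde X}_1+\tilde c_2\,e^{-k\tilde\ell}\tilde X_2 .\tag{IV.7}$$

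Let $\vartheta=k\ell-\delta_-$ and $\tilde\vartheta=k\tilde\ell-\delta_+$. At the junction these four solutions have, up to $O(\epsilon)$, the components

$$(\cos\vartheta,-\sin\vartheta),\qquad ig(1,1),\qquad(\cos\tilde\vartheta,\sin\tilde\vartheta),\qquad i\tilde g(1,-1).$$

Their determinant is a nonzero constant times $\sin(kL-\delta_--\delta_+)$, plus $O(\epsilon)$. It is also a multiple, of fixed sign, of the continuous function $\det P'(+\infty)$. So every large critical amplitude obeys (III.10), and the change of sign provides one for each large $m$.

At such an amplitude, the imaginary part of (IV.7) forces $c_2$ and $\tilde c_2$ to be $O(\epsilon)(|c_1|+|\tilde c_1|)$. The real part gives $\tilde c_1=(-1)^mc_1(1+O(\epsilon))$. Thus $c_1\ne0$ in every nontrivial relation, so the relation is unique up to scale. This proves half DM and (III.11), and hence (III.12).

Suppose finally that two different critical amplitudes had the same $m$. They would differ by $O(\epsilon)$. By (III.8) and (III.11), both trajectories would have $\sqrt{2\pi}\,\xi=\cos(ks_--\delta_-)+o(1)$ in $L^2(ds)$. The regions $t_\pm\le4$ are negligible here, since $|\xi|^2\le Ct^{-1/2}$ in them. Then

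$$b(X,Y)=\mathrm{Re}\int_0^L\bar\xi_X\,\bar\xi_Y\,ds=\frac L{4\pi}+o(1),$$

which contradicts the orthogonality found in Sec. II A. This completes the proof.

## V. Profiles with zeros

### A. A product formula

We follow the bivector $X_1\wedge X_2$ from lobe to lobe. Suppose that its coefficients in the basis (IV.4) are bounded, and that its part of type $C\wedge G$ is $A\,C_\theta\wedge G+O(\epsilon)$.

At the junction this part exceeds the others by a factor $e^{k\ell}$. Passing to the tilde basis multiplies coefficients by at most $O(e^{k\tilde\ell})$. By (IV.6), the bivector becomes

$$e^{kL}\big[A\,\tilde C_{kL-\theta}\wedge\tilde D+O(\epsilon)\big].\tag{V.1}$$

At a zero $U_0$, choose the axes so that $\phi\to0$ on the left and $\phi\to\pi/2$ on the right. For bounded $x=(k^2|\Psi'(U_0)|)^{1/3}(U-U_0)$, eqn (II.2) is

$$X_{xx}=x\big(1+O(k^{-2/3})\big)\bar X .$$

Without the error term this is the toy model with $\mu=\frac16$, solved by Airy functions. Its real and imaginary parts decouple, and the construction of Sec. IV A respects this. We compare (IV.4) with the Airy asymptotics [14]. Up to a common positive factor, and to $O(\epsilon)$ in $C^1$ on bounded $x$-intervals,

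$$\begin{aligned}
\text{left:}\quad&\tilde C_{\chi+\pi/4}=\cos\chi\,\mathrm{Ai}(x)-\sin\chi\,\mathrm{Bi}(x),\qquad\tilde D=2i\,\mathrm{Ai}(-x),\\
\text{right:}\quad&C_{\pi/4}=i\,\mathrm{Ai}(-x),\qquad D=-2\,\mathrm{Ai}(x),\qquad G=-\mathrm{Bi}(x)+O(1)\,\mathrm{Ai}(x).
\end{aligned}\tag{V.2}$$

It follows that

$$\tilde C_{\chi+\pi/4}\wedge\tilde D=-2\sin\chi\;C_{\pi/4}\wedge G+O(1)\,C_{\pi/4}\wedge D+O(\epsilon).$$

After removing the factor $e^{kL}$, the bivector enters the next lobe in the form assumed above. It now has $\theta=\pi/4$, and $A$ is multiplied by $-2\sin\chi$.

The induction starts from (IV.5), with $A=g$ and $\theta=\delta_-$. In the last lobe we take the exterior product of (V.1) with $\tilde X_1\wedge\tilde X_2$, which supplies the final sine. Hence

$$\boxed{\;\det P'(+\infty)=\mathcal N(k)\Big[\prod_{\text{lobes }j}\sin\big(kL_j-\delta_{j-}-\delta_{j+}\big)+O(\epsilon)\Big].\;}\tag{V.3}$$

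The factor $\mathcal N$ is nonzero and has fixed sign. The phase $\delta_{j\pm}$ is given by (III.3) at the two outer ends, and is *replaced by $\pi/4$ at each zero*.

Each lobe thus contributes an arithmetic progression. Every large critical amplitude lies within $o(1)$ of one of them. Conversely, each large term which keeps a fixed distance from the other progressions lies within $O(\epsilon)$ of a critical amplitude. This covers the derivatives of the Gaussian of every order, studied numerically in [6].

### B. Flyby

*Let $\Psi$ be odd, with a single zero and any polarisation. Let $\nu,\omega$ refer to its past end, and let $L=\int_{-\infty}^0\sqrt{|\Psi|}\,dU$. Then the large critical amplitudes, one for each $m$, are*

$$k_mL=\pi\Big(m+\frac{1+\nu}2\Big)+O(\epsilon).\tag{V.4}$$

*They give full DM, and $\mathcal R$ has eigenvalues $\Lambda_m$ and $1/\Lambda_m$, where*

$$\boxed{\;\Lambda_m=(-1)^m\,\frac{\exp\big[\pi\big(m+\frac{1+\nu}2\big)\big]}{\cosh(\pi\omega/2)}\,\big(1+O(\epsilon)\big).\;}\tag{V.5}$$

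To leading order, the stretching depends on the profile only through the index of its tail.

For the proof, put $\chi=kL-\delta-\pi/4$. The determinant of $P$ is a positive multiple of $\mathrm{Im}(\bar X_1X_2)$. By (V.1) and (V.2), omitting their common factor, we have in $C^1$ near $x=0$

$$\mathrm{Im}(\bar X_1X_2)=e^{kL}\Big[2g\big(\cos\chi\,\mathrm{Ai}(x)-\sin\chi\,\mathrm{Bi}(x)\big)\mathrm{Ai}(-x)+O(\epsilon)\Big].$$

The Wronskian of Ai and Bi is $1/\pi$, so the derivative of the bracket at $x=0$ is $-(2g/\pi)\sin\chi+O(\epsilon)$. By (II.5) this gives (V.4), with at least one amplitude for each large $m$.

At such an amplitude, this formula and (IV.5), (IV.6), (V.2) give, at $U=0$,

$$X_1=O(\epsilon e^{kL}),\qquad X_2\simeq2ig\,e^{kL}\mathrm{Ai}(0),\qquad\mathrm{Im}(\bar X_1X_2)\simeq(-1)^m\,2g\,e^{kL}\mathrm{Ai}(0)^2 ,$$

the last two with relative error $O(\epsilon)$. The initial positions of $X_1$ and $X_2$ are orthogonal and of equal length. So (II.6) yields

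$$\mathrm{tr}\,\mathcal R=\frac{|X_1|^2+|X_2|^2}{\mathrm{Im}(\bar X_1X_2)}=(-1)^m\,2g\,e^{kL}\big(1+O(\epsilon)\big).$$

Since $\det\mathcal R=1$, this is (V.5). All amplitudes with the same $m$ have the same sign of $\mathcal R$. That sign alternates by Sec. II B, so there is only one.

Published results for linear polarisation provide independent checks.

- **Scarf.** Here $L=\pi/\sqrt2$ and $\nu=0$. The exact values $k_m^2=(2m+1)\sqrt{m(m+1)}$ and $\Lambda_m=(-1)^me^{\pi\sqrt{m(m+1)}}$ [7, 9] agree with (V.4) and (V.5).
- **Inverse cubic.** Here $L=\pi/\sqrt2$ and $\nu=1$. The exact values $k_m^2=2(m+1)\sqrt{m(m+2)}$ [8] agree with (V.4).
- **Derivative of Pöschl-Teller.** For $\Psi=\sinh U/\cosh^3U$ we have $L=(2\pi)^{3/2}/\Gamma(\frac14)^2$. So $2k_m^2/m^2\to\Gamma(\frac14)^4/4\pi=13.75037\ldots$ This identifies the coefficient $13.750365$, obtained in [6] by a numerical fit.

## VI. Sturm-Liouville equation

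### A. A bound for every wave number

Let $\Psi$ be a single $C^2$ lobe with real indices $\mu_\pm$ and $\int\Psi\neq0$. Measure $s$ from the past end throughout. Eqn (IV.2) reads

$$\mathcal S\eta=k^2\bar\eta,\qquad\mathcal S=-\partial_s^2+Q ,\qquad 0<s<L.\tag{VI.1}$$

We compare $Q$ with the trigonometric Pöschl-Teller potential [20],

$$Q_0=\frac{\pi^2}{4L^2}\left[\frac{\mu_-(\mu_-+1)}{\sin^2(\pi s/2L)}+\frac{\mu_+(\mu_++1)}{\cos^2(\pi s/2L)}\right].$$

With form domain $H^1_0(0,L)$, its eigenvalues are $E_m^0=\frac{\pi^2}{L^2}\big(m+\frac{\mu_-+\mu_+}2\big)^2$ for $m\ge1$.

List the critical amplitudes in increasing order, counting full DM twice. *Then for every $m\ge1$ and every real $c\ge-E_1^0$,*

$$\boxed{\;\big|k_m^2-E_m^0-c\big|\le\sup_s\big|Q-Q_0-c\big| .\;}\tag{VI.2}$$

We may assume that the right side is finite, and give $\mathcal S$ the domain of $-\partial_s^2+Q_0$. A particle at rest at an end has $X_s=O(s)$ there, by the integral equation of Sec. IV B. Then $\eta=O(s)$ and, by (IV.1), $\eta_s=O(1)$. Conversely, $|X'|=kw^{1/2}|\eta|$ tends to zero whenever $\eta$ does. So DM trajectories are exactly the solutions of (VI.1) in this domain. Also $\mathcal S\eta=0$ means that $v=w^{1/2}e^{i\phi}\eta$ has $v'\propto\Psi$, so the kernel is trivial because $\int\Psi\ne0$.

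The map $\eta\mapsto\overline{\mathcal S\eta}$ is self-adjoint for the real scalar product, anticommutes with $i$, and has square $\mathcal S^*\mathcal S$. Its positive eigenvalues $k_m^2$ are therefore the singular values of $\mathcal S$, as usual for complex symmetric operators [21]. By the min-max principle, a bounded perturbation moves singular values by at most its norm. This proves (VI.2).

For example, $\Psi=e^{2i\alpha\tanh U}\cosh^{-2}U$ has $h=\frac12\cot s+i\alpha\sin s$, so $Q=Q_0-\frac14-\alpha^2\sin^2s$. For $|\alpha|<\pi/2$, the choice $c=-\frac14-\frac12\alpha^2$ gives

$$m(m+1)-\alpha^2\le k_m^2\le m(m+1),\qquad m=1,2,\dots\tag{VI.3}$$

### B. Full DM for any envelope

The linearly polarised Gaussian, Pöschl-Teller and exponential profiles of [11] never give full DM, because one direction is repulsive throughout. Rotating the polarisation removes this obstruction.

Let the envelope $a(U)$ be continuous and positive on an interval, zero outside it, bounded, and subject to (II.3). Put

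$$\sigma(U)=\int_{-\infty}^Ua\,dU,\qquad\Sigma=\sigma(+\infty),\qquad\Psi=a\,e^{2i\alpha\sigma}.\tag{VI.4}$$

*For each pair of integers $1\le n<n'$, there are an $\alpha$ with $n\pi<\alpha\Sigma<n'\pi$ and an amplitude for which this wave has full DM.*

Suppose that $-a(u_{\sigma\sigma}+\alpha^2u)=k^2\bar u$. Differentiation shows that

$$\bar X=-k^{-2}e^{-i\alpha\sigma}(u_\sigma+i\alpha u)\tag{VI.5}$$

defines a solution of (II.2), with velocity $X'=e^{i\alpha\sigma}u$. We are led to the real problem

$$-a\,(u_{\sigma\sigma}+\alpha^2u)=E\,u,\qquad u(0)=u(\Sigma)=0 .\tag{VI.6}$$

An eigenfunction with $E=k^2$ gives DM, and so does $i$ times an eigenfunction with $E=-k^2$. For full DM we need two opposite eigenvalues.

Problem (VI.6) is defined by the form $\int(u_\sigma^2-\alpha^2u^2)\,d\sigma$ on $H_0^1(0,\Sigma)$, with norm $\int u^2dU$. We have $u^2\le\min(\sigma,\Sigma-\sigma)\int u_\sigma^2\,d\sigma$, and this minimum is integrable in $U$ by (II.3). The spectrum $E_1(\alpha)\le E_2(\alpha)\le\dots$ is therefore discrete. It is continuous in $\alpha$, because $a$ is bounded.

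The numbers of negative and of zero eigenvalues depend on the form alone, not on the weight. Hence $E_n(\alpha)$ has the sign of $n\pi-\alpha\Sigma$ for $\alpha\geq0$. The sum $E_n+E_{n'}$ is thus positive at $\alpha\Sigma=n\pi$ and negative at $\alpha\Sigma=n'\pi$. It vanishes in between, and there $k^2=E_{n'}=-E_n>0$ gives full DM.

If $a$ is even, the $n$-th eigenfunction has parity $(-1)^{n-1}$. When $n'-n$ is also even, (VI.5) gives

$$X(+\infty)=(-1)^ne^{i\alpha\Sigma}\,X(-\infty)\tag{VI.7}$$

for *all* particles initially at rest. The wave then rotates the whole cloud rigidly.

For $a=1$ on $[0,\pi]$ we have $E_n=n^2-\alpha^2$. The pair $(1,3)$ gives $\alpha=\sqrt5$, $k=2$ and a rotation by $(\sqrt5-1)\pi$.

## VII. Limitations of the approximation

The results of Secs. III–V are asymptotic, and we have not computed the constants in their error terms. For Gaussian tails the estimate improves only logarithmically. For $\Psi=e^{-U^2}$, the leading term of (III.10) gives $1.88$ and $3.13$, against the values $1.638$ and $2.941$ quoted in [10]. For the derivative of Pöschl-Teller, (V.5) gives $-111$ and $2576$, against $-83.5$ and $2176$ in [6]. The bound (VI.2) is explicit, but is useful only when $Q-Q_0$ is bounded.

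The assumptions of Sec. III A exclude multiple zeros and infinitely many zeros. They also exclude exponential tails with steadily rotating elliptic polarisation, for which $sh$ has no limit. Sec. II still applies to these cases. For a profile which is not odd, (V.3) does not decide whether two nearby critical amplitudes coincide exactly.

## VIII. Conclusion

The gluing idea of [10, 11] gives a uniform approximation, also for rotating polarisation, once $U$ is replaced by $\int\sqrt{|\Psi|}\,dU$ and $J_0$ by $\mathsf J_\mu$. The large critical amplitudes depend, up to $o(1)$, on $|\Psi|$ alone. The polarisation appears in the displacement, through the angle (III.13) and the factor $\cosh(\pi\omega/2)$ in (V.5). Full DM occurs for every odd profile, and for every positive envelope with a suitable rotation. Related work on the memory matrices of plane waves is found in [22].
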